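\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\de}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\renewcommand{\rho}{\varrho}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Symmetry breaking implies Bose--Einstein condensation for almost every dispersion relation}
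\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional Bose gas in the thermodynamic limit, with an arbitrary superstable and tempered pair potential. Hard cores are allowed, and neither the temperature nor the density nor the coupling is assumed to be small. Lieb, Seiringer and Yngvason showed that condensation forces the $U(1)$ symmetry to break, and they left the converse open. We prove the converse for almost every chemical potential and almost every member of an explicit family of gapless dispersion relations between $p^2$ and $(1+\delta)p^2$, where $\delta>0$ is arbitrarily small. The condensate density at zero field then exists and equals the squared Bogoliubov quasi-average. For the dispersion relation $p^2$ itself, we show that the squared quasi-average is the limit of such condensate densities as $\delta\to0$. The converse at $\delta=0$ remains open.
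\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and main results}

\subsection{Condensation and quasi-averages}

There are two classical ways to say that a Bose gas is ordered. The criterion of Penrose and Onsager \cite{PO} for Bose--Einstein condensation (BEC) asks for a macroscopically occupied orbital. In a periodic box of volume $V=L^3$, this means that $\langle a_0^*a_0\rangle/V$ stays positive. Bogoliubov \cite{Bog} instead adds the field $\lambda\sqrt V(a_0+a_0^*)$ to the Hamiltonian and asks that the quasi-average
\[
 \sigma=\lim_{\lambda\to0}\lim_{V\to\infty}V^{-1/2}|\langle a_0\rangle_\lambda|
\]
be positive. In that case the $U(1)$ symmetry is spontaneously broken. The theory of superfluids takes it for granted that $\sigma^2$ is the condensate density.

One half of this identification is a theorem. Building on work of Ginibre \cite{Gin}, Lieb, Seiringer and Yngvason \cite{LSY05,LSY07} proved
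\begin{equation}\label{eq:LSY}
 \limsup_{V\to\infty}V^{-1}\langle a_0^*a_0\rangle_{\lambda=0}\le\sigma^2
\end{equation}
for potentials with a bounded Fourier transform; see \cite{Roe,FPV} for earlier results. They, and independently S\"ut\H{o} \cite{Suto}, also proved equality when the left side is itself computed as a quasi-average. Whether $\sigma>0$ implies condensation at $\lambda=0$ is posed as an open problem in \cite{LSY07}. That paper also exhibits a hypothetical distribution of the zero mode for which the implication would fail.

The difficulty is that $\sigma$ is determined by the pressure, while BEC is not. Twisting the phase of a condensate once across the box empties the zero mode at a cost of order $L$, which is far below even the surface order. For the ideal gas in strongly anisotropic boxes the implication is in fact false \cite{BL,WZ}.

Positive results in the continuum have relied on a small parameter or on a spectral gap. Deuchert, Nam and Napi\'orkowski \cite{DNN} proved the equivalence of the two notions in the mean-field limit on a fixed torus, by computing both. Their paper is the starting point of the present one. In the thermodynamic limit, BEC was recently proved for dilute hard spheres at low temperature \cite{OAI}. It had been known for interacting gases whose one-particle spectrum has a gap \cite{LVZ}.

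Here we prove equality in \eqref{eq:LSY} in the thermodynamic limit, for general interactions, without a small parameter and without a gap. The price is an arbitrarily small relative change of the kinetic energy, together with the exclusion of a null set of first-order transitions. The rest of this section describes the model and states the results.

\subsubsection*{Notation}
Constants $C,c>0$ depend only on the potential and on upper bounds for the temperature, for $|\mu|$ and, where it occurs, for $|\lambda|$. They depend neither on $L$ nor on the parameters $r,t$ introduced below. We always take $L$ large. We write $\delta_\ell$ for a quantity that tends to zero as $\ell\to\infty$, uniformly in $L$ and in the states considered. The centered cube of side $R$ is $Q_R$. For a random variable $X$ we put $\|X\|=(\E|X|^2)^{1/2}$.

\subsection{Fock space and Hamiltonian}

Let $\Lambda=(\R/L\Z)^3$ and $\Lambda^*=(2\pi/L)\Z^3$, and let $\sF$ be the bosonic Fock space over $L^2(\Lambda)$. The annihilation operator $a(f)$ is antilinear in $f$, and $a_p=a(V^{-1/2}e^{\ii p\cdot x})$. We write $\mathrm d\Upsilon(h)$ for the second quantization of $h$, $\cN$ for the number operator, and $\cN(x)$ for the number of particles in $x+Q_1$.

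\paragraph{The potential.} Throughout, $v:\R^3\to\R\cup\{+\infty\}$ is measurable, even and bounded below. It is \emph{tempered}: there are $\alpha,R_0>0$ with $|v(x)|\le C|x|^{-3-\alpha}$ for $|x|\ge R_0$. It is also \emph{superstable} \cite{Rue}: there are $A,B>0$ such that
\begin{equation}\label{eq:ss}
 \sum_{1\le i<k\le N}v(x_i-x_k)\ge A\int\cN(x)^2\de x-BN
\end{equation}
for all configurations in $\R^3$. Hard spheres and the Lennard-Jones potential are examples.

On the torus we use the periodization $v_L(x)=\sum_{k\in\Z^3}v(x+Lk)$. It satisfies \eqref{eq:ss} on $\Lambda$ with $B+1$ in place of $B$. To see this, apply \eqref{eq:ss} to $M^3$ periodic copies of a configuration, divide by $M^3$ and let $M\to\infty$.

\paragraph{The dispersion relation.} Let $r\in\{1,2,\dots\}$ and $t=(t_j)_{j\ge r}$ with $t_j\in(1,2)$. We set
\begin{equation}\label{eq:disp}
 \eps(p)=p^2+\sum_{j\ge r}w_j\bigl(1-e^{-4^jp^2}\bigr),\qquad w_j=t_j2^{-5j/2},\qquad W=\sum_{j\ge r}w_j .
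\end{equation}
We also allow $r=\infty$, which means $\eps(p)=p^2$. ``Almost every $t$'' refers to independent uniform variables $t_j$. The function $\eps$ is radial and twice continuously differentiable, and
\begin{equation}\label{eq:close}
 p^2\le\eps(p)\le\bigl(1+7\cdot2^{-r/2}\bigr)p^2,\qquad \|\eps-p^2\|_{C^2(\R^3)}\le C2^{-r/2}.
\end{equation}
In particular there is no gap, and the effective mass is finite. In position space, $\eps(-\ii\nabla)$ is $-\Delta+W$ minus the convolution with
\begin{equation}\label{eq:J}
 J(x)=\sum_{j\ge r}w_j(4\pi4^j)^{-3/2}e^{-x^2/4^{j+1}}\ge0,\qquad \|J\|_1=W\le1 .
\end{equation}
On the torus, $J$ is replaced by its periodization $J_L$.

The Hamiltonian is
\[
 \cH=\mathrm d\Upsilon(\eps(-\ii\nabla))+\sum_{i<k}v_L(x_i-x_k).
\]
It is defined by its quadratic form, on the closure of the form domain. All expectations of $\cH$ are form expectations.

\subsection{The grand canonical ensemble}

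For a temperature $T\ge0$, a chemical potential $\mu\in\R$ and a state $\Gamma$ on $\sF$, let
\[
 \cG(\Gamma)=\Tr[(\cH-\mu\cN)\Gamma]-TS(\Gamma),\qquad S(\Gamma)=-\Tr[\Gamma\ln\Gamma].
\]
We put $\cG(\Gamma)=+\infty$ if the energy is infinite. The grand potential per volume in the field $\lambda\in\R$ is
\begin{equation}\label{eq:phi}
 \phi_L(\lambda)=V^{-1}\min_\Gamma\bigl\{\cG(\Gamma)+\lambda\sqrt V\,\Tr[(a_0+a_0^*)\Gamma]\bigr\}.
\end{equation}
The minimum is attained by the Gibbs state $G_L^\lambda$. For $T=0$ this means the normalized projection onto the ground states. We abbreviate $G_L=G_L^0$.

\subsection{One-particle density matrix and condensation}

The one-particle density matrix of $\Gamma$ is defined by $\langle f,\gamma_\Gamma f\rangle=\Tr[a^*(f)a(f)\Gamma]$. If $\Gamma$ is translation invariant, its eigenvalues are $n_p=\Tr[a_p^*a_p\Gamma]$, and the density is $\rho=V^{-1}\sum_pn_p$. For the states $G_L$, along a given sequence $L\to\infty$, we define
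\begin{equation}\label{eq:rho0}
 \rho_0=\liminf_{L\to\infty}\frac{n_0}V,\qquad
 \rho_{\mathrm g}=\lim_{q\downarrow0}\liminf_{L\to\infty}\frac1V\sum_{|p|\le q}n_p .
\end{equation}
BEC means $\rho_0>0$. The weaker property $\rho_{\mathrm g}>0$ is called generalized condensation. The case $\rho_{\mathrm g}>0=\rho_0$ is the fragmented, or type III, condensation of \cite{BL}.

\subsection{Main results}

We first record that the quasi-average is well defined in this generality.

\begin{proposition}[Thermodynamic limit]\label{prop:TL}
For all $r\le\infty$, $t$, $T$, $\mu$ and $\lambda$, the limit $\phi(\lambda)=\lim_{L\to\infty}\phi_L(\lambda)$ exists. It is even and concave in $\lambda$. The number
\begin{equation}\label{eq:sigma}
 \sigma=\lim_{\lambda\downarrow0}\frac{\phi(0)-\phi(\lambda)}{2\lambda}=\inf_{\lambda>0}\frac{\phi(0)-\phi(\lambda)}{2\lambda}
\end{equation}
is the quasi-average, in the sense that
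\[
 \lim_{\lambda\to0}\limsup_{L\to\infty}\Bigl|V^{-1/2}|\Tr[a_0G_L^\lambda]|-\sigma\Bigr|=0 .
\]
\end{proposition}

\begin{definition}
Let $r<\infty$. A point $(T,\mu,t)$ is \emph{regular} if $\phi(0)$ has partial derivatives there with respect to $\mu$ and to every $t_j$.
\end{definition}

Thus a point is regular unless there is a first-order transition in one of these parameters. The definition involves only the pressure at zero field. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $v$ be superstable and tempered, and let $r<\infty$ and $T\ge0$. For almost every $t$, the point $(T,\mu,t)$ is regular for almost every $\mu$. At every regular point the following holds for the zero-field Gibbs states $G_L$.
\begin{enumerate}[label=(\alph*)]
\item The condensate density exists and equals the squared quasi-average:
\begin{equation}\label{eq:main}
 \lim_{L\to\infty}\sup_{\|f\|_2=1}\frac{\langle f,\gamma_{G_L}f\rangle}{V}=\lim_{L\to\infty}\frac{\Tr[a_0^*a_0G_L]}V=\sigma^2 .
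\end{equation}
In particular, the symmetry is broken if and only if there is BEC.
\item The coherent state (Husimi) distribution of $a_0/\sqrt V$ converges weakly to the uniform distribution on the circle $\{|z|=\sigma\}$.
\item No other mode of small momentum contributes to the condensate:
\[
 \lim_{q\downarrow0}\limsup_{L\to\infty}\frac1V\sum_{0<|p|\le q}n_p=0 .
\]
\item As a function of $(T,\mu)$, $\sigma$ is continuous at the given point.
\end{enumerate}
\end{theorem}

The next theorem concerns the quasi-average of the standard model, $\eps(p)=p^2$. It has no exceptional set.

\begin{theorem}\label{thm:Lap}
Let $v$ be superstable and tempered, $T\ge0$ and $\mu\in\R$. Let $\sigma$ be the quasi-average for $\eps(p)=p^2$. Let $G_L^{r,t}$ be the zero-field Gibbs state with dispersion relation \eqref{eq:disp}, temperature $T$ and chemical potential $\mu+W$. Then
\begin{equation}\label{eq:Lap}
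 \lim_{r\to\infty}\ \sup_t\ \limsup_{L\to\infty}\biggl|\frac{\Tr[a_0^*a_0G_L^{r,t}]}V-\sigma^2\biggr|=0 .
\end{equation}
If the pressure of the standard model is differentiable at $\mu$, which excludes at most countably many $\mu$, then $\mu+W$ may be replaced by $\mu$.
\end{theorem}

Finally, complete fragmentation is impossible even at points that are not regular.

\begin{theorem}\label{thm:gen}
Let $v$ be superstable and tempered. For all $r\le\infty$, $t$, $T$ and $\mu$, and along every sequence $L\to\infty$, we have $\rho_0\le\rho_{\mathrm g}\le\sigma^2$. If $r<\infty$, then also
\begin{equation}\label{eq:gen}
 \rho_{\mathrm g}\le\sigma\sqrt{\rho_0}.
\end{equation}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item We do not prove the converse of \eqref{eq:LSY} for $\eps(p)=p^2$. That would require exchanging the limits $r\to\infty$ and $L\to\infty$ in \eqref{eq:Lap}, and our proof uses the tail $J(x)\sim|x|^{-11/2}$ at all large scales. A diagonal argument in \eqref{eq:Lap} does give BEC with density $\sigma^2$ for suitable $L$-dependent dispersion relations $(1+o(1))p^2$ and chemical potentials $\mu+o(1)$. Every one-particle energy, including the gap $(2\pi/L)^2$, then changes only by a factor $1+o(1)$.
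\item Part (b) of Theorem~\ref{thm:main} excludes the hypothetical distribution of \cite{LSY07} at all regular points. Part (d) says that the order parameter can jump only at a first-order transition. We expect some regularity assumption to be necessary, since a condensed and a normal phase may coexist.
\item The bound $\rho_{\mathrm g}\le\sigma^2$ includes the case $\eps(p)=p^2$. It extends \eqref{eq:LSY} to hard cores and to generalized condensation.
\item Symmetry breaking does occur in this class of models. By \cite[Theorem~1.1]{OAI}, the canonical hard-sphere gas with $\eps(p)=p^2$ has BEC at every sufficiently small density and some $T>0$. By the equivalence of ensembles, its Gibbs states satisfy the assumption of Proposition~\ref{prop:upper} below for a suitable $\mu$. Hence $\sigma>0$ there, and Theorem~\ref{thm:Lap} gives BEC for all large $r$. Our proofs do not use this remark.
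\end{itemize}
\end{remark}

\subsection{Organization of the article and strategy of proof}

We follow the \emph{modulus} of the Bose field, averaged over a block of side $\ell$, as $\ell$ grows to $L$.

Section~\ref{sec:tools} shows how to measure such block averages. We remove a very small fraction of the particles and apply a coherent state measurement to the removed particles only. This determines the phase of the remaining gas, an effect familiar in physics \cite{JY,CD}. It takes the place of the $c$-number substitution of \cite{LSY05,DS,DNN}. No particle is ever added, so singular potentials cause no difficulty.

Section~\ref{sec:bounds} contains two bounds. The upper bound states that large block averages do not exceed $\sigma$. The lower bound is the key step. If neighboring blocks had different measured phases, we could lower the energy by attaching these phases to the hopping kernel $J$. The diamagnetic inequality \cite{Sim} forbids this. The possible gain is of order $\ell^{1/2}$, while the measurement costs only $\ell^{1/3}\ln\ell$. As a result, the mean modulus loses a summable amount each time $\ell$ is doubled. Doubling arguments for long-range models go back to Dyson \cite{Dys}. Our decay exponent $11/2$ lies in the range $(d,2d)$, $d=3$, in which Berger \cite{Ber} proved the continuity of the long-range percolation transition. Those works use correlation inequalities or independence, and neither is available here.

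In Section~\ref{sec:proof} a convexity argument provides order on an initial scale, and the two bounds carry it to the whole box. Appendix~\ref{app} contains estimates of a standard type for cutting and pasting states, and the proof of Proposition~\ref{prop:TL}.

\section{Measuring the Bose field}\label{sec:tools}

\subsection{A priori bounds}

On a torus of side $R\ge1$, the Gibbs variational principle for the ideal gas gives
\begin{equation}\label{eq:ent}
 S(\Gamma)\le\tr[(-\tau\Delta+b)\gamma_\Gamma]+C\tau^{-3/2}e^{-b}R^3\qquad(0<\tau\le1,\ b\ge\ln2).
\end{equation}
Indeed, $-\sum_p\ln(1-e^{-b-\tau p^2})\le2e^{-b}\sum_pe^{-\tau p^2}$. We take $b=1$ and $\tau=(2T+2)^{-1}$, and use \eqref{eq:ss}, $\eps(p)\ge p^2$ and $\cN=\int\cN(x)\de x$. This yields
\begin{equation}\label{eq:coerc}
 \cG(\Gamma)-\Tr[\cN\Gamma]\ge\frac12\tr[-\Delta\gamma_\Gamma]+\frac A2\int_\Lambda\Tr[\cN(x)^2\Gamma]\de x-CV .
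\end{equation}
The field term in \eqref{eq:phi} is at most $\Tr[\cN\Gamma]+\lambda^2V$ in absolute value. With the vacuum as a trial state we therefore obtain
\begin{equation}\label{eq:phibd}
 -C-\lambda^2\le\phi_L(\lambda)\le0,
\end{equation}
where $C$ is independent of $\lambda$.

We call a translation invariant state \emph{bounded} if it has finite energy and
\begin{equation}\label{eq:bdd}
 V^{-1}\tr[-\Delta\gamma_\Gamma]+\Tr[\cN(0)^2\Gamma]+\rho+V^{-1}S(\Gamma)\le C .
\end{equation}
By \eqref{eq:ent} and \eqref{eq:coerc}, the Gibbs states are bounded. So is every translation invariant state with $\cG(\Gamma)\le V$.

The interaction energy of a bounded state is $\frac V2\int_{\R^3}v\rho_2$, where $\rho_2(x-y)$ is its periodic pair density. By \eqref{eq:bdd} and the Cauchy--Schwarz inequality, the integral of $\rho_2$ over any unit cube is at most $C$. The negative part of $v$ obeys $v_-(x)\le C(1+|x|)^{-3-\alpha}$. Hence
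\begin{equation}\label{eq:vminus}
 \int_{|y|\ge R}v_-(y)\rho_2(y)\de y\le C(1+R)^{-\alpha}\qquad(R\ge0).
\end{equation}

\subsection{The classical field and localized states}

Let $F$ be a finite-dimensional subspace of the one-particle space. For $z\in F$ let $\Pi(z)$ be the projection onto the coherent state with parameter $z$ in the Fock space over $F$, tensored with the identity on the other modes. With a suitably normalized Lebesgue measure, and for $f\in F$,
\begin{equation}\label{eq:symbols}
 \int\Pi(z)\de z=1,\qquad\int\langle f,z\rangle\Pi(z)\de z=a(f),\qquad\int|\langle f,z\rangle|^2\Pi(z)\de z=a(f)a^*(f).
\end{equation}
Given a state $\Gamma$, let $z$ have the Husimi distribution $\Tr[\Pi(z)\Gamma]\de z$, and put $\psi(f)=\langle f,z\rangle$. We call $\psi$ the \emph{classical field} of $\Gamma$. The joint law of finitely many $\psi(f)$ does not depend on the choice of $F$. For a translation invariant state,
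\begin{equation}\label{eq:second}
 \|\psi(f)\|^2=\langle f,\gamma_\Gamma f\rangle+\|f\|_2^2\le\rho\|f\|_1^2+\|f\|_2^2 .
\end{equation}
We write $\psi_0=\psi(V^{-1})$ for the average over the whole torus. Its law is the Husimi distribution of $a_0/\sqrt V$, and $\|\psi_0\|^2=(n_0+1)/V$.

Next we recall localization in Fock space \cite{DG,Lew}. Let $\chi_1,\dots,\chi_m\ge0$ be functions with $\sum_k\chi_k^2=1$. The map $f\mapsto(\chi_1f,\dots,\chi_mf)$ lifts to an isometry $U:\sF\to\sF^{\otimes m}$. The annihilation operators of the $k$-th factor satisfy $a^{(k)}(f)U=Ua(\chi_kf)$. The $k$-th marginal of $U\Gamma U^*$ depends only on $\chi_k$ and is denoted by $\Gamma_{\chi_k}$.

The state $\Gamma_\chi$ has the one-particle density matrix $\chi\gamma_\Gamma\chi$. Its position distribution arises from that of $\Gamma$ by keeping each particle independently, with probability $\chi(x)^2$. In particular it respects hard cores. Evaluating normal ordered Weyl operators gives
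\begin{equation}\label{eq:char}
 \E_{\Gamma_\chi}\,e^{2\ii\Re\psi(f)}=e^{\|\chi f\|_2^2-\|f\|_2^2}\;\E_\Gamma\,e^{2\ii\Re\psi(\chi f)} .
\end{equation}
If $\Gamma$ is translation invariant and $\chi$ is Lipschitz, an expansion in plane waves gives
\begin{equation}\label{eq:IMS}
 \tr[-\Delta\,\chi\gamma_\Gamma\chi]=V^{-1}\tr[-\Delta\gamma_\Gamma]\,\|\chi\|_2^2+\rho\|\nabla\chi\|_2^2 .
\end{equation}

\subsection{Measurement on a small fraction of the particles}

In the next lemma the one-particle space is $L^2(\Lambda)$ or $L^2(\R^3)$.

\begin{lemma}\label{lem:meas}
Let $\chi,\xi\ge0$ with $\chi^2+\xi^2=1$, and let $0<\eta\le1/2$. Let $F$ be a finite-dimensional space of functions that vanish outside $\{\xi^2=\eta\}$. Let $\Gamma$ be a state for which $\Tr[\cN\Gamma]$, $S(\Gamma_\chi)$ and $S(\Gamma_\xi)$ are finite. Then there is a random state $\Gamma'$, defined on a common probability space with the classical field $(\psi(f))_{f\in F}$ of $\Gamma$, such that
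\begin{gather}
 \E\,\Gamma'=\Gamma_\chi,\qquad \E\,S(\Gamma')\ge S(\Gamma)-S(\Gamma_\xi),\label{eq:m1}\\
 \bigl\|\Tr[a(f)\Gamma']-\sqrt{1-\eta}\,\psi(f)\bigr\|\le2\eta^{-1/2}\|f\|_2\qquad(f\in F).\label{eq:m2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\widetilde\Gamma=U\Gamma U^*$ be the state on $\sF\otimes\sF$ associated with $(\chi,\xi)$. Denote the annihilation operators of the two factors by $a$ and $b$. Define a probability density $\zeta$ on $F$ and states $\Gamma^z$ on the first factor by
\[
 \zeta(z)\Gamma^z=\Tr_2\bigl[(1\otimes\Pi(z))\widetilde\Gamma\bigr].
\]
Let $z$ have density $\zeta$ and put $\Gamma'=\Gamma^z$. Then $\E\,\Gamma'=\Gamma_\chi$ by \eqref{eq:symbols}.

The relative entropy $S(\cdot\,|\,\cdot)$ does not increase when the second factor is measured \cite{Lin,Uhl}. Therefore
\[
 S(\Gamma_\chi)-\E\,S(\Gamma')=\E\,S(\Gamma'\,|\,\Gamma_\chi)\le S(\widetilde\Gamma\,|\,\Gamma_\chi\otimes\Gamma_\xi)=S(\Gamma_\chi)+S(\Gamma_\xi)-S(\Gamma).
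\]
This proves \eqref{eq:m1}.

Put $\omega=\sqrt{(1-\eta)/\eta}$. For $f\in F$ we have $\chi f=\omega\xi f$, so the operator $D=a(f)-\omega b(f)$ satisfies $DU=0$. By the Cauchy--Schwarz inequality and \eqref{eq:symbols},
\begin{align*}
 \E\bigl|\Tr[a(f)\Gamma^z]-\omega\langle f,z\rangle\bigr|^2
 &\le\E\Tr\bigl[(a(f)-\omega\langle f,z\rangle)^*(a(f)-\omega\langle f,z\rangle)\Gamma^z\bigr]\\
 &=\Tr[D^*D\,\widetilde\Gamma]+\omega^2\|f\|_2^2=\omega^2\|f\|_2^2 .
\end{align*}
The density $\zeta$ is the Husimi distribution of $\Gamma_\xi$. Apply \eqref{eq:char} with $\xi$ and $\eta^{-1/2}f$. It shows that the family $\eta^{-1/2}\langle f,z\rangle$, $f\in F$, has the law of $\psi(f)$ plus an independent centered Gaussian field of variance $\omega^2\|f\|_2^2$. After enlarging the probability space we may therefore assume that
\[
 \|\eta^{-1/2}\langle f,z\rangle-\psi(f)\|=\omega\|f\|_2\qquad(f\in F).
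\]
We multiply this by $\sqrt{1-\eta}$. Since $\omega\le\eta^{-1/2}$, the triangle inequality gives \eqref{eq:m2}.
\end{proof}

\section{Bounds for block averages of the field}\label{sec:bounds}

\subsection{Upper bound}

Fix $r\le\infty$, $t$, $T$ and $\mu$. A \emph{minimizing sequence} is a sequence of translation invariant states $\Gamma_i$ on tori of side $L_i\to\infty$ with $\cG(\Gamma_i)/L_i^3\to\phi(0)$. Such states are bounded for large $i$.

\begin{proposition}[Upper bound for block averages]\label{prop:upper}
Let $\Gamma_i$ be a minimizing sequence. Let $f_i$ be probability densities on the corresponding tori with $\|f_i\|_2+\|\nabla f_i\|_1\to0$. Then the classical field of $\Gamma_i$ satisfies
\[
 \lim_{i\to\infty}\bigl\|(|\psi(f_i)|-\sigma)_+\bigr\|=0 .
\]
\end{proposition}

\begin{proof}
We use the notation and the two lemmas of Appendix~\ref{app}. Fix $s>\sigma$. By \eqref{eq:sigma} and \eqref{eq:phibd} there is $\Theta\ge1$ with
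\[
 \phi(\lambda)\ge\phi(0)-2s\lambda-\Theta\lambda^2\qquad\text{for all }\lambda\ge0 .
\]
We insert this in Lemma~\ref{lem:paste} and optimize over $\lambda$. With $R=\ell+2\sqrt\ell$ and $e=R^{-3}1_{Q_R}$, every $\ell$-block state $G'$ satisfies
\begin{equation}\label{eq:penalty}
 \Theta^{-1}\bigl(|\Tr[a(e)G']|-s\bigr)_+^2\le R^{-3}\bigl(\cG_\infty(G')+\delta_\ell\,\mathcal D(G')\bigr)-\phi(0).
\end{equation}

Fix a large $\ell_0$. For large $i$ choose $\ell\in[\ell_0,2\ell_0]$ such that $L_i/\ell$ is an integer. Let $G$ be the $\ell$-block state that Lemma~\ref{lem:cut} produces from $\Gamma_i$. We apply Lemma~\ref{lem:meas} to $G$, with the constant function $\xi^2=\eta=\ell^{-1}$ and with $F$ spanned by
\[
 g=R^{-3}1_{Q_{\ell-\sqrt\ell}} .
\]
Call the resulting random state $G'$.

In the average $\E\,G'$, the one-body part of the energy of $G$ is multiplied by $1-\eta$, and the interaction energy by $(1-\eta)^2$. Both parts are at least $-C\ell^3$, so the energy increases by at most $C\eta\ell^3$. In particular, $G'$ is almost surely an $\ell$-block state. By \eqref{eq:ent} with $\tau=1$ and $b=\ln\ell$, we have $S(G_\xi)\le C\eta\ell^3\ln\ell$. Thus \eqref{eq:m1} and Lemma~\ref{lem:cut} give
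\[
 \E\,\cG_\infty(G')\le\ell^3\bigl(L_i^{-3}\cG(\Gamma_i)+\delta_\ell\bigr),\qquad\E\,\mathcal D(G')\le\mathcal D(G)\le C\ell^3 .
\]
Taking the expectation of \eqref{eq:penalty}, we find
\begin{equation}\label{eq:up1}
 \limsup_{i\to\infty}\bigl\|(|\Tr[a(e)G']|-s)_+\bigr\|^2\le\Theta\,\delta_{\ell_0}.
\end{equation}

We now return to the field of $\Gamma_i$. First,
\[
 \|\Tr[a(e-g)G']\|^2\le\|e-g\|_2^2\,\Tr[\cN G]\le C\ell^{-1/2}.
\]
Second, the cutoff that defines $G$ equals one on the support of $g$. By \eqref{eq:char}, $\psi(g)$ therefore has the same law for $G$ as for $\Gamma_i$. Third, \eqref{eq:m2} and \eqref{eq:second} give $\|\Tr[a(g)G']-\psi(g)\|\le C\ell^{-1}$. Define $I(f)=\|(|\psi(f)|-s)_+\|$ with the field of $\Gamma_i$. Then \eqref{eq:up1} implies
\[
 \limsup_{i\to\infty}I(g)\le\sqrt\Theta\,\delta_{\ell_0}.
\]

The functional $I$ is convex, translation invariant and continuous on $L^2(\Lambda)$. Hence $I(f_i*g)\le I(g)$. By \eqref{eq:second},
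\[
 I(f_i)\le I(g)+C\|f_i-f_i*g\|_1+2\|f_i\|_2\le I(g)+C\bigl(\ell\|\nabla f_i\|_1+1-\|g\|_1\bigr)+2\|f_i\|_2 .
\]
Here $1-\|g\|_1\le C\ell^{-1/2}$. We let $i\to\infty$, then $\ell_0\to\infty$, and finally $s\downarrow\sigma$.
\end{proof}

For a translation invariant state we introduce the density of particles with momenta up to about $2^{-j}$,
\begin{equation}\label{eq:nu}
 \nu_j(\Gamma)=V^{-1}\sum_{p\in\Lambda^*}e^{-4^jp^2}n_p .
\end{equation}
It is nonincreasing in $j$. It equals $\langle f,\gamma_\Gamma f\rangle$, where $f$ is the heat kernel of the torus at time $4^j/2$. This $f$ satisfies $\|\nabla f\|_1\le C2^{-j}$ and $\|f\|_2^2\le C(L^{-1}+2^{-j})^3$. Proposition~\ref{prop:upper} applies to it and to $f=V^{-1}$. For every minimizing sequence and every sequence $j_i\to\infty$ we conclude that
\begin{equation}\label{eq:nuupper}
 \limsup_{i\to\infty}\nu_{j_i}(\Gamma_i)\le\sigma^2,\qquad\limsup_{i\to\infty}\|\psi_0\|\le\sigma .
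\end{equation}

\subsection{A diamagnetic inequality}

The following lemma is a version of the universal diamagnetism of bosons \cite{Sim}.

\begin{lemma}\label{lem:dia}
Let $\kappa\ge0$ and $f,g\in L^2(\Lambda)$ satisfy $|g|\le f$ and $\kappa f(x)f(y)\le J_L(x-y)$. Then, for every state $\Gamma'$ of finite energy,
\[
 \kappa\langle g,\gamma_{\Gamma'}g\rangle\le\kappa\langle f,\gamma_{\Gamma'}f\rangle+\cG(\Gamma')-V\phi_L(0).
\]
\end{lemma}

\begin{proof}
The Hermitian kernel
\[
 K(x,y)=J_L(x-y)-\kappa f(x)f(y)+\kappa g(x)\overline{g(y)}
\]
satisfies $|K(x,y)|\le J_L(x-y)$. Let $\cH_K$ be the Hamiltonian with $K$ in place of $J_L$. By the Gibbs variational principle, it suffices to show that its grand potential is at least that of $\cH$.

Consider both operators on $L^2(\Lambda^N)$, without symmetry. They are bounded perturbations of $\sum_i(-\Delta_i+W)+\sum_{i<k}v_L(x_i-x_k)$. The semigroup of this operator, extended by zero on the orthogonal complement of the form domain, preserves positivity. So does the symmetrizing projection $P$. A termwise comparison of the Dyson series gives
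\[
 |e^{-\beta\cH_K/2}P\Psi|\le e^{-\beta\cH/2}P|\Psi|
\]
pointwise, for all $\Psi$ and all $\beta>0$. Pointwise domination orders Hilbert--Schmidt norms. Hence $\Tr[Pe^{-\beta\cH_K}]\le\Tr[Pe^{-\beta\cH}]$ for each $N$. For $T>0$ we take $\beta=1/T$ and sum over $N$ with weights $e^{\beta\mu N}$. For $T=0$ we let $\beta\to\infty$ in each sector.
\end{proof}

The same Dyson series shows that $G_L$ has a nonnegative integral kernel; for $T=0$ this follows by taking a limit. The kernel of $\gamma_{G_L}$ is then nonnegative as well, and therefore
\begin{equation}\label{eq:n0max}
 n_p\le n_0\quad\text{for all }p\text{ in the state }G_L .
\end{equation}

\subsection{Lower bound}

Let $u(x)=\prod_{i=1}^3(1-|x_i|)_+$ and $u_\ell(x)=\ell^{-3}u(x/\ell)$. These functions are probability densities. The next estimate holds in finite volume and needs no regularity assumption.

\begin{proposition}[Lower bound for block averages]\label{prop:lower}
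Let $r<\infty$, $\ell\ge2^r$ and $L=2^m\ell$ with an integer $m\ge3$. The classical field of $G_L$ satisfies
\begin{equation}\label{eq:lower}
 \E|\psi_0|\ge\E|\psi(u_\ell)|-C\ell^{-1/13}.
\end{equation}
\end{proposition}

\begin{proof}
Put $f=u_{2\ell}$ if $m\ge4$, and $f=V^{-1}$ if $m=3$. We will show that
\begin{equation}\label{eq:step}
 \E|\psi(f)|\ge\E|\psi(u_\ell)|-C\ell^{-1/13}.
\end{equation}
Summing this over the scales $\ell,2\ell,\dots,L/8$ gives \eqref{eq:lower}. We write $\Gamma=G_L$ and $\gamma=\gamma_\Gamma$.

\emph{Step 1: Geometry.} The function $f$ is a convex combination $f=\sum_kc_ku^k$ of the translates $u^k=u_\ell(\cdot-\ell k)$. For $m\ge4$ we take $k\in\{-1,0,1\}^3$ and $c_k=2^{-3-|k_1|-|k_2|-|k_3|}$. For $m=3$ we take $k\in\{1,\dots,8\}^3$ and $c_k=8^{-3}$.

In both cases $f\le\ell^{-3}$, and the support of $f$ has diameter at most $7\ell$ on the torus. There is $j\ge r$ with $\ell\le2^j<2\ell$. The corresponding term in \eqref{eq:J} shows that $J(x)\ge c\ell^{-11/2}$ for $|x|\le7\ell$. Consequently
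\begin{equation}\label{eq:kappa}
 \kappa f(x)f(y)\le J_L(x-y)\qquad\text{with }\kappa=c\,\ell^{1/2}.
\end{equation}

\emph{Step 2: The cost of the measurement.} Let $\eta=\ell^{-8/3}$. If $m=3$, put $\xi=\sqrt\eta$. Otherwise choose $0\le\xi\le\sqrt\eta$ with $\xi=\sqrt\eta$ on $Q_{4\ell}$, with support in $Q_{6\ell}$, and with $|\nabla\xi|\le C\sqrt\eta/\ell$. With $\chi=\sqrt{1-\xi^2}$ we have
\[
 \|\xi\|_2^2+\|\nabla\xi\|_2^2+\|\nabla\chi\|_2^2\le C\eta\ell^3=C\ell^{1/3}.
\]
Let $\Gamma'$ be the random state of Lemma~\ref{lem:meas}, with $F$ spanned by the $u^k$.

We compare the energies of $\Gamma_\chi$ and $\Gamma$ term by term.
\begin{itemize}
\item By \eqref{eq:IMS}, the contribution of $-\Delta$ increases by at most $\rho\|\nabla\chi\|_2^2$.
\item The contribution of $(W-\mu)\cN$ changes by at most $C\|\xi\|_2^2$.
\item We have $|\gamma(x,y)|\le\rho$ and $0\le1-\chi(x)\chi(y)\le\xi(x)^2+\xi(y)^2$. So the contribution of $J_L$ changes by at most $2W\rho\|\xi\|_2^2$.
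\item The pair density is multiplied by $\chi(x)^2\chi(y)^2\in[1-\xi(x)^2-\xi(y)^2,1]$. So the contribution of $v_+$ decreases. That of $v_-$ changes by at most $\|\xi\|_2^2\int_{\R^3}v_-\rho_2\le C\|\xi\|_2^2$, by \eqref{eq:vminus}.
\end{itemize}
To bound $S(\Gamma_\xi)$, we regard $\Gamma_\xi$ as a state on a torus of side $8\ell$. We use \eqref{eq:ent} with $\tau=1$ and $b=\ln(1/\eta)$, together with \eqref{eq:IMS} and \eqref{eq:bdd}. The result is $S(\Gamma_\xi)\le C\ell^{1/3}\ln\ell$. Since $\cG(\Gamma)=V\phi_L(0)$, we conclude from \eqref{eq:m1} that
\begin{equation}\label{eq:cost}
 \E\,\cG(\Gamma')-V\phi_L(0)\le C\ell^{1/3}\ln\ell .
\end{equation}

\emph{Step 3: Alignment of the phases.} Write $\Tr[a(u^k)\Gamma']=X_ke^{\ii\theta_k}$ with $X_k\ge0$, and set
\[
 g=\sum_kc_ke^{\ii\theta_k}u^k,\qquad X=\sum_kc_kX_k .
\]
Then $|g|\le f$ and $\langle g,\gamma_{\Gamma'}g\rangle\ge|\Tr[a(g)\Gamma']|^2=X^2$. We apply Lemma~\ref{lem:dia} to each realization of $\Gamma'$ and $g$, and take the expectation. Since $\E\langle f,\gamma_{\Gamma'}f\rangle=(1-\eta)\langle f,\gamma f\rangle$, the bounds \eqref{eq:second}, \eqref{eq:kappa} and \eqref{eq:cost} give
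\begin{equation}\label{eq:X}
 \E X^2\le(1-\eta)\,\E|\psi(f)|^2+C\ell^{-1/6}\ln\ell .
\end{equation}

Let $Y=\sum_kc_k|\psi(u^k)|$. We have $\|Y\|\le C$ by \eqref{eq:second}, and by \eqref{eq:m2}
\[
 \|X-\sqrt{1-\eta}\,Y\|\le2\eta^{-1/2}\|u_\ell\|_2\le C\ell^{-1/6}.
\]
Thus \eqref{eq:X} implies $\E\bigl(Y^2-|\psi(f)|^2\bigr)\le C\ell^{-1/6}\ln\ell$. By the triangle inequality $Y\ge|\psi(f)|$, and hence $(Y-|\psi(f)|)^2\le Y^2-|\psi(f)|^2$. It follows that
\[
 \E Y-\E|\psi(f)|\le C\ell^{-1/12}\sqrt{\ln\ell}\le C\ell^{-1/13}.
\]
By translation invariance $\E Y=\E|\psi(u_\ell)|$. This proves \eqref{eq:step}.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We first combine the two bounds of Section~\ref{sec:bounds}.

\begin{lemma}\label{lem:comb}
Let $\Gamma_i$ be a minimizing sequence for parameters $(r,t,T,\mu)$, $r\le\infty$, with quasi-average $\sigma$. Assume that each $\Gamma_i$ is a zero-field Gibbs state for possibly different parameters $(r_i,t^{(i)},T_i,\mu_i)$, where $r_i<\infty$ and $T_i,\mu_i$ are bounded. Let $\nu\ge0$. Assume that there are integers $j_i\ge r_i$ with $j_i\to\infty$ and $2^{j_i+4}\le L_i$ such that
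\begin{equation}\label{eq:hyp}
 \liminf_{i\to\infty}\nu_{j_i+k}(\Gamma_i)\ge\nu\qquad\text{for every }k\ge0 .
\end{equation}
Then $\nu\le\sigma\liminf_i\E|\psi_0|$. If $\nu=\sigma^2$, then $\bigl\||\psi_0|-\sigma\bigr\|\to0$ and $n_0/V\to\sigma^2$.
\end{lemma}

\begin{proof}
Choose $\ell\in[2^{j_i},2^{j_i+1})$ such that $L_i/\ell$ is a power of two, and let $Z=|\psi(u_\ell)|$. The Fourier transform of $u$ satisfies $|\hat u(p)|^2\ge1-Cp^2$. Hence
\[
 |\hat u(\ell p)|^2\ge e^{-4^{j_i+k}p^2}(1-C\ell^2p^2)\ge e^{-4^{j_i+k}p^2}-C4^{-k}.
\]
By \eqref{eq:second}, $\E Z^2\ge\nu_{j_i+k}(\Gamma_i)-C4^{-k}$. Since $k$ is arbitrary, $\liminf_i\E Z^2\ge\nu$. On the other hand, $Z^2\le\sigma Z+Z(Z-\sigma)_+$ and $\|Z\|\le C$. Propositions~\ref{prop:upper} and~\ref{prop:lower} therefore give
\[
 \E Z^2\le\sigma\,\E Z+o(1)\le\sigma\,\E|\psi_0|+o(1).
\]
This is the first claim. If $\nu=\sigma^2$, we combine it with \eqref{eq:nuupper} and obtain
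\[
 \E(|\psi_0|-\sigma)^2=\|\psi_0\|^2-2\sigma\,\E|\psi_0|+\sigma^2\le o(1).
\]
The last claim follows from $\|\psi_0\|^2=(n_0+1)/V$.
\end{proof}

There is a simple way to verify \eqref{eq:hyp} when $r_i$ is constant. Suppose that
\begin{equation}\label{eq:fixedj}
 \liminf_{i\to\infty}\nu_j(\Gamma_i)\ge\nu\qquad\text{for every large }j .
\end{equation}
If $j_i\to\infty$ slowly enough, then $\liminf_i\nu_{2j_i}(\Gamma_i)\ge\nu$, and $2^{j_i+4}\le L_i$ for large $i$. Since $\nu_j$ is nonincreasing in $j$, \eqref{eq:hyp} follows.

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
The states $G_L$ form a minimizing sequence by Proposition~\ref{prop:TL}, and $\rho_0\le\rho_{\mathrm g}$ holds by definition. For every $q>0$,
\[
 \nu_j\ge e^{-4^jq^2}V^{-1}\sum_{|p|\le q}n_p .
\]
Hence \eqref{eq:fixedj} holds with $\nu=\rho_{\mathrm g}$. Applying \eqref{eq:nuupper} to the slowly growing sequence $2j_i$ gives $\rho_{\mathrm g}\le\sigma^2$. If $r<\infty$, Lemma~\ref{lem:comb} gives $\rho_{\mathrm g}\le\sigma\liminf\|\psi_0\|=\sigma\sqrt{\rho_0}$.
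\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Almost all points are regular.} As a limit of infima of affine functions, $\phi(0)$ is jointly concave in $(\mu,t)$. By \eqref{eq:bdd}, $\phi(\lambda)$ is locally Lipschitz continuous with respect to
\[
 |T-T'|+|\mu-\mu'|+\sum_j2^{-5j/2}|t_j-t_j'| .
\]
In particular, the set of regular points is measurable. If all variables but one are fixed, the derivative in the remaining one exists outside a countable set. There are only countably many variables, so Fubini's theorem proves the claim.

\emph{Order on a fixed scale.} Let $(T,\mu,t)$ be regular, let $\Gamma_i$ be any minimizing sequence, and fix $j\ge r$. For small $|h|$ let $\varphi(h)$ be the limiting grand potential per volume, at zero field, of
\[
 \cH-\mu\cN-h\,\mathrm d\Upsilon(e^{4^j\Delta}).
\]
This operator arises by replacing $(\mu,t_j)$ with $(\mu+h,t_j+2^{5j/2}h)$. A concave function of two variables is differentiable wherever both partial derivatives exist. Hence $\varphi'(0)$ exists. Using $\Gamma_i$ as a trial state gives $\varphi(h)\le\varphi(0)-h\nu_j(\Gamma_i)+o(1)$ for both signs of $h$. Therefore $\nu_j(\Gamma_i)\to-\varphi'(0)$.

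By completing a square,
\begin{equation}\label{eq:square}
 \mathrm d\Upsilon(e^{4^j\Delta})\ge a_0^*a_0\ge-\sigma\sqrt V(a_0+a_0^*)-\sigma^2V .
\end{equation}
For $h>0$, this and \eqref{eq:sigma} yield
\[
 \varphi(h)\le\phi(h\sigma)+h\sigma^2\le\phi(0)-h\sigma^2 .
\]
Thus $-\varphi'(0)\ge\sigma^2$. In other words, every minimizing sequence satisfies \eqref{eq:fixedj} with $\nu=\sigma^2$.

\emph{Parts (a) and (b).} Let $L_i\to\infty$ and $(T_i,\mu_i)\to(T,\mu)$, and let $\Gamma_i$ be the corresponding zero-field Gibbs states. On bounded states, the functionals $\cG$ at $(T_i,\mu_i)$ and at $(T,\mu)$ differ by $o(L_i^3)$. So $\Gamma_i$ is a minimizing sequence for $(T,\mu)$, and Lemma~\ref{lem:comb} gives
\begin{equation}\label{eq:conv}
 \bigl\||\psi_0|-\sigma\bigr\|\to0,\qquad n_0/V\to\sigma^2 .
\end{equation}
Take $(T_i,\mu_i)=(T,\mu)$. Part (a) follows from \eqref{eq:conv} and \eqref{eq:n0max}. Part (b) follows because $G_L$ commutes with $\cN$, so that the law of $\psi_0$ is rotation invariant.

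\emph{Part (c).} For all sequences $L_i\to\infty$ and $j_i\to\infty$, \eqref{eq:nuupper} and \eqref{eq:conv} give
\[
 V^{-1}\sum_{0<|p|\le2^{-j_i}}n_p\le3\bigl(\nu_{j_i}(G_{L_i})-n_0/V\bigr)\to0 .
\]
This implies (c).

\emph{Part (d).} By \eqref{eq:sigma}, $\sigma$ is an infimum of continuous functions of $(T,\mu)$, and hence upper semicontinuous. Let $(T_i,\mu_i)\to(T,\mu)$, with quasi-averages $\sigma_i$. By \eqref{eq:nuupper} we can choose $L_i\ge i$ such that the Gibbs state at $(T_i,\mu_i)$ has $n_0/V\le\sigma_i^2+1/i$. Then \eqref{eq:conv} gives $\liminf_i\sigma_i\ge\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lap}]
In this proof $\cG$, $\phi$, $\sigma$ and $G_L^\lambda$ refer to the standard model at $(T,\mu)$. To treat both statements at once, we take the chemical potential of $G_L^{r,t}$ to be $\mu+(1-\vartheta)W$. Here $\vartheta=0$ in general, and $\vartheta=1$ is allowed if $\partial_\mu\phi(0)$ exists. Among translation invariant states, $G_L^{r,t}$ minimizes
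\begin{equation}\label{eq:pert}
 V^{-1}\cG(\Gamma)+\vartheta W\rho(\Gamma)-\sum_{j\ge r}w_j\nu_j(\Gamma).
\end{equation}

Suppose that \eqref{eq:Lap} fails. Then there are $c_0>0$, $r_i\to\infty$ and $t^{(i)}$ such that, for each $i$, $|n_0/V-\sigma^2|\ge c_0$ holds for arbitrarily large $L$. Below, $w_j$ and $W$ belong to $(r_i,t^{(i)})$, so that $W\to0$. By \eqref{eq:sigma} we can choose such an $L=L_i\ge2^{r_i+4}$ with
\[
 \phi_L(W\sigma)\le\phi_L(0)-2W\sigma^2+W/i .
\]
Let $\Gamma_i$ be the corresponding state $G_L^{r,t}$, and let $\widehat\Gamma_i=G_L^{\lambda}$ with $\lambda=W\sigma$. By \eqref{eq:square}, the value of \eqref{eq:pert} at $\widehat\Gamma_i$ is at most $\phi_L(W\sigma)+W\sigma^2+\vartheta W\rho(\widehat\Gamma_i)$. Hence
\begin{equation}\label{eq:select}
 0\le V^{-1}\cG(\Gamma_i)-\phi_L(0)\le\sum_{j\ge r_i}w_j\bigl(\nu_j(\Gamma_i)-\sigma^2\bigr)+\vartheta W\bigl(\rho(\widehat\Gamma_i)-\rho(\Gamma_i)\bigr)+\frac Wi .
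\end{equation}
The right side is at most $CW$, so $\Gamma_i$ is a minimizing sequence for the standard model. So is $\widehat\Gamma_i$, because its field tends to zero.

If $\partial_\mu\phi(0)$ exists, the density converges to $-\partial_\mu\phi(0)$ along every minimizing sequence. This follows from the trial state argument in the previous proof. In both cases \eqref{eq:select} therefore implies
\[
 \liminf_{i\to\infty}\sum_{j\ge r_i}\frac{w_j}W\bigl(\nu_j(\Gamma_i)-\sigma^2\bigr)\ge0 .
\]
By \eqref{eq:nuupper}, $\nu_j(\Gamma_i)\le\nu_{r_i}(\Gamma_i)\le\sigma^2+o(1)$ uniformly in $j\ge r_i$. The weights $w_j/W$ sum to one, and $w_{r_i+k}/W\ge c\,2^{-5k/2}$. It follows that $\nu_{r_i+k}(\Gamma_i)\to\sigma^2$ for every fixed $k\ge0$. Lemma~\ref{lem:comb} with $j_i=r_i$ now gives $n_0/V\to\sigma^2$, a contradiction.
\end{proof}

\appendix
\section{Properties of the thermodynamic limit}\label{app}

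The arguments here adapt the usual subdivision method \cite{Rue}. They use only the a priori bounds and the localization from Section~\ref{sec:tools}.

Let $\cG_\infty$ be the functional $\cG$ on the Fock space over $L^2(\R^3)$, defined with $v$ and $J$ in place of their periodizations. Let $\ell$ be large and $R=\ell+2\sqrt\ell$. An \emph{$\ell$-block state} is a state $G$ of finite energy on this Fock space whose particles all lie in $Q_{\ell+\sqrt\ell}$. We put
\[
 \mathcal D(G)=\int_{\R^3}\Tr[\cN(x)^2G]\de x\ \ge\ \Tr[\cN G].
\]

\begin{lemma}[Pasting]\label{lem:paste}
For every $\ell$-block state $G$ and every $\lambda\ge0$,
\[
 R^3\limsup_{L\to\infty}\phi_L(\lambda)\le\cG_\infty(G)-2\lambda\,|\Tr[a(1_{Q_R})G]|+\delta_\ell\,\mathcal D(G),
\]
where $\delta_\ell$ depends on neither $\lambda$ nor $G$.
\end{lemma}

\begin{proof}
Conjugation with $e^{\ii\theta\cN}$ changes neither $\cG_\infty$ nor $\mathcal D$, so we may assume $\Tr[a(1_{Q_R})G]\le0$. Place $M=\lfloor L/R\rfloor^3$ disjoint cubes of side $R$ in $\Lambda$. As a trial state in \eqref{eq:phi}, take the tensor product of a copy of $G$ in each cube and the vacuum elsewhere. The entropy, the field term and the contributions of $-\Delta$ and $\cN$ are additive.

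Apart from the terms contained in $M\cG_\infty(G)$, the kernels $v$ and $J$ appear only at distances of at least $\sqrt\ell\ge R_0$. This includes all periodic images. The additional hopping energy is at most
\[
 M\,\Tr[\cN G]\int_{|x|\ge\sqrt\ell}J(x)\de x .
\]
Let $\tilde v(x)=C|x|^{-3-\alpha}1(|x|\ge\sqrt\ell/2)$, with periodization $\tilde v_L$. The additional interaction is bounded by
\[
 \iint\tilde v_L(x-y)\cN(x)\cN(y)\de x\de y\le\|\tilde v\|_1\int_\Lambda\cN(x)^2\de x .
\]
Its expectation is thus at most $CM\ell^{-\alpha/2}\mathcal D(G)$. We divide by $V$ and use $M/V\to R^{-3}$.
\end{proof}

Choose $\chi\ge0$ on $\R^3$ with $\sum_{k\in\Z^3}\chi(x-\ell k)^2=1$, with $\chi=1$ on $Q_{\ell-\sqrt\ell}$, with support in $Q_{\ell+\sqrt\ell}$, and with $|\nabla\chi|\le C\ell^{-1/2}$. Then $\|\chi\|_2^2=\ell^3\le\|\chi\|_1$.

\begin{lemma}[Cutting]\label{lem:cut}
Let $\Gamma$ be a bounded state on $\Lambda$, and let $L/\ell\ge2$ be an integer. Then $G=\Gamma_\chi$, regarded as a state over $\R^3$, is an $\ell$-block state. It satisfies
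\begin{gather*}
 \cG_\infty(G)\le\ell^3\bigl(V^{-1}\cG(\Gamma)+\delta_\ell\bigr),\qquad\tr[-\Delta\gamma_G]+\mathcal D(G)\le C\ell^3,\\
 |\Tr[a(1_{Q_R})G]|\ge\ell^3V^{-1/2}|\Tr[a_0\Gamma]| .
\end{gather*}
\end{lemma}

\begin{proof}
The second bound follows from \eqref{eq:IMS} and \eqref{eq:bdd}, because localization only removes particles. The third follows from
\[
 \Tr[a(1_{Q_R})G]=\Tr[a(\chi)\Gamma]=\|\chi\|_1V^{-1/2}\Tr[a_0\Gamma].
\]

For the first bound, localize $\Gamma$ with the $V/\ell^3$ translates of $\chi$. Subadditivity of the entropy and translation invariance give $S(G)\ge\ell^3V^{-1}S(\Gamma)$. Next, define
\[
 d_k(y)=\ell^3-\int_{\R^3}\chi(x)^k\chi(x+y)^k\de x,\qquad k=1,2 .
\]
These functions satisfy
\[
 0\le d_k(y)\le C\ell^3\min\bigl\{1,(|y|+\sqrt\ell)/\ell\bigr\}.
\]
By \eqref{eq:IMS} and $|\gamma_\Gamma(x,y)|\le\rho$, the energy of $G$ exceeds $\ell^3V^{-1}\Tr[(\cH-\mu\cN)\Gamma]$ by at most
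\[
 \rho\|\nabla\chi\|_2^2+\rho\int_{\R^3}J\,d_1+\frac12\int_{\R^3}v_-\,\rho_2\,d_2 .
\]
We split the integrals at $|y|=\sqrt\ell$ and use \eqref{eq:vminus} and the integrability of $J$. This bounds the excess by $\delta_\ell\ell^3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:TL}]
The function $\phi_L$ is concave by \eqref{eq:phi} and even by gauge invariance. Let $\lambda\ge0$. We apply Lemma~\ref{lem:cut} to $G_L^\lambda$ with $\ell=L/2$, and insert the result in Lemma~\ref{lem:paste}. This gives
\[
 R^3\limsup_{L'\to\infty}\phi_{L'}(\lambda)\le\ell^3\bigl(\phi_L(\lambda)+\delta_\ell\bigr).
\]
Since $R/\ell\to1$ and $\phi_L(\lambda)$ is bounded, the limit $\phi(\lambda)$ exists. The two expressions in \eqref{eq:sigma} agree by concavity.

The state $G_L^\lambda$ commutes with complex conjugation, so $\Tr[a_0G_L^\lambda]$ is real. For $\lambda>0$, using $G_L^\lambda$ as a trial state for the fields $0$ and $2\lambda$ gives
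\[
 \frac{\phi_L(2\lambda)-\phi_L(\lambda)}{2\lambda}\le V^{-1/2}\Tr[a_0G_L^\lambda]\le\frac{\phi_L(\lambda)-\phi_L(0)}{2\lambda}.
\]
Both bounds tend to $-\sigma$ when first $L\to\infty$ and then $\lambda\downarrow0$. The case $\lambda<0$ follows by symmetry.
\end{proof}

\end{document}
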